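\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cp}{{\mathbb{C}_+}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Universal composition operators with smooth symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carmo and Noor determined which linear fractional composition operators on $H^2(\D)$ and $H^2(\Cp)$ have a translate that is universal in the sense of Rota. We solve this problem for every holomorphic symbol that is $C^2$ at a single point: the Denjoy--Wolff point for the disk, and $\infty$ for the half-plane. For such symbols $C_\phi-\lambda$ is universal exactly when $\lambda$ is an interior point of the point spectrum, and we compute this set. On the disk it is non-empty if and only if $\phi$ is hyperbolic. For rational symbols it is read off from the boundary cycles. The smoothness exponent is sharp: for every $0<\epsilon<1$ some parabolic $C^{1+\epsilon}$ symbol has universal translates. For hyperbolic symbols $C^{1+\epsilon}$ is enough, but on the disk $C^1$ is not.
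\end{abstract}
\maketitle

\section{Introduction}

The \emph{Invariant Subspace Problem} (ISP) asks whether each bounded operator on a separable infinite dimensional complex Hilbert space leaves some proper non-zero closed subspace invariant. An idea of Rota \cite{Rota} turns it into a question about a single operator.

\medskip\noindent
\textbf{Definition.} \emph{A bounded operator $U$ on such a space is universal if every bounded operator on the space has a non-zero scalar multiple that is similar to the restriction of $U$ to a closed invariant subspace.}
\medskip

For any universal $U$, the ISP has an affirmative answer precisely when $U$ has no infinite dimensional minimal invariant subspace. Concrete universal operators are usually obtained from the following result \cite{Caradus}.

\medskip\noindent
\textbf{The Caradus criterion.} \emph{A surjective operator with infinite dimensional kernel is universal.}
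\medskip

A holomorphic self-map $\phi$ of the unit disk $\D$ induces a bounded composition operator $C_\phi f=f\circ\phi$ on the Hardy space $H^2(\D)$. If $\phi$ fixes no point of $\D$, its iterates converge to the \emph{Denjoy--Wolff point} $\omega\in\T=\partial\D$. Then $\phi$ is called \emph{hyperbolic} if the angular derivative $\phi'(\omega)$ is less than $1$, and \emph{parabolic} if it equals $1$. For a holomorphic self-map $\psi$ of the right half-plane $\Cp$, the operator $C_\psi$ is bounded on $H^2(\Cp)$ if and only if the non-tangential limit
\begin{equation}\label{dilation}
a=\lim_{w\to\infty}\psi(w)/w
\end{equation}
is positive \cite{Matache}. In that case $\|C_\psi\|=a^{-1/2}$ \cite{EJ}. We call $a$ the \emph{dilation} of $\psi$.

Nordgren, Rosenthal and Wintrobe \cite{NRW} proved that $C_\phi$ has universal translates when $\phi$ is a hyperbolic automorphism. Carmo and Noor \cite{CN} settled the whole linear fractional case. They showed that a universal translate exists on $H^2(\D)$ exactly when $\phi$ is hyperbolic, and on $H^2(\Cp)$ exactly when $\psi(w)=aw+b$ with $a>1$ and $\re b>0$. Later work has changed the space or added a weight \cite{AGO,HT}, or has studied the affine example and its applications \cite{CEN,GPR}. As far as we know, all universality theorems for translates of $C_\phi$ on these Hardy spaces concern linear fractional symbols. The proof in \cite{CN} identifies the operator with a bilateral weighted shift of the kind treated in \cite{PP}, and it depends on the explicit form of the symbol.

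Here we replace the linear fractional hypothesis by smoothness at one point. We assume neither univalence nor any regularity on the rest of the boundary. At a boundary fixed point $\omega$ with finite angular derivative, we say that $\phi$ is
\begin{itemize}
\item $C^1$ if $\phi'(z)\to\phi'(\omega)$,
\item $C^{1+\epsilon}$, where $0<\epsilon<1$, if $\phi'(z)=\phi'(\omega)+O(|z-\omega|^\epsilon)$,
\item $C^2$ if $\phi''(z)$ has a finite limit,
\end{itemize}
as $z\to\omega$ unrestrictedly in $\D$. The Cayley transform carries these notions to self-maps of $\Cp$ at $\infty$.

The paper is arranged as follows. Section 2 gives a criterion for universality and disposes of the non-hyperbolic symbols. Section 3 contains the main estimates. They involve a number $\rho_\psi$, or $\rho_\phi$ for the disk, which is defined in \eqref{rho} by the Hardy class of the reciprocal of Valiron's linearizing function. In Section 4 we deduce the two main theorems.

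\begin{thm}\label{A}
Let $\psi$ be a self-map of $\Cp$ with dilation $a>0$ that is $C^2$ at $\infty$. For $\lambda\in\mathbb{C}$ the following are equivalent.
\begin{enumerate}
\item $C_\psi-\lambda$ is universal on $H^2(\Cp)$.
\item $\lambda$ is an interior point of the point spectrum $\sigma_p(C_\psi)$.
\item $a>1$ and $\rho_\psi<|\lambda|<a^{-1/2}$.
\end{enumerate}
If $a>1$, it suffices that $\psi$ be $C^{1+\epsilon}$ at $\infty$ for some $\epsilon$.
\end{thm}

\begin{thm}\label{B}
Let $\phi$ be a self-map of $\D$ that fixes a point of $\D$ or is $C^2$ at its Denjoy--Wolff point $\omega\in\T$. For $\lambda\in\mathbb{C}$ the following are equivalent.
\begin{enumerate}
\item $C_\phi-\lambda$ is universal on $H^2(\D)$.
\item $\lambda$ is an interior point of $\sigma_p(C_\phi)$.
\item $\phi$ is hyperbolic and $\rho_\phi<|\lambda|<\phi'(\omega)^{-1/2}$.
\end{enumerate}
Moreover $\rho_\phi\leq\phi'(\omega)^{1/2}$, so $C_\phi$ has a universal translate if and only if $\phi$ is hyperbolic. If $\phi$ is hyperbolic, it suffices that it be $C^{1+\epsilon}$ at $\omega$ for some $\epsilon$.
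\end{thm}

For rational maps we compute the inner radius (see Proposition \ref{rational}). The theorems of Carmo and Noor are the degree one case of the next statement. A rational self-map of $\Cp$ is \emph{inner} if it maps $i\R$ into $i\R\cup\{\infty\}$.

\begin{cor}\label{C}
For a rational self-map $\phi$ of $\D$, the operator $C_\phi$ has a universal translate on $H^2(\D)$ if and only if $\phi$ is hyperbolic. For a rational self-map $\psi$ of $\Cp$ with dilation $a>0$, the operator $C_\psi$ has a universal translate on $H^2(\Cp)$ if and only if $a>1$ and $\psi$ is not inner.
\end{cor}

One might expect hyperbolicity to decide the question for all self-maps of $\D$. Section 5 shows that this fails in both directions, and that the exponents in Theorem \ref{B} cannot be lowered.

\begin{thm}\label{Dthm}
\emph{(a)} For each $0<\epsilon<1$ there is a parabolic $\phi$, which is $C^{1+\epsilon}$ at its Denjoy--Wolff point, such that $C_\phi-\lambda$ is universal on $H^2(\D)$ whenever $0<|\lambda|<1$. The corresponding self-map of $\Cp$ has the same property on $H^2(\Cp)$.

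\emph{(b)} There is a hyperbolic $\phi$, which is $C^1$ at its Denjoy--Wolff point $\omega$, such that no translate of $C_\phi$ is universal on $H^2(\D)$, although every $\lambda$ with $0<|\lambda|<\phi'(\omega)^{-1/2}$ is an eigenvalue of infinite multiplicity.
\end{thm}

We do not obtain a geometric characterization for symbols with no smoothness.

\section{Preliminaries}

\subsection{The Hardy spaces}
We work on $\Cp$ throughout; see \cite{CM,Duren} for background. Let $\gamma(z)=\frac{1+z}{1-z}$ and $\cH=\{f:f\circ\gamma\in H^2(\D)\}$. This is a copy of $H^2(\D)$ that contains $H^2(\Cp)$. The two norms are
\[
\|f\|_\D^2=\frac1\pi\int_\R|f(iy)|^2\frac{dy}{1+y^2},\qquad \|f\|_\Cp^2=\int_\R|f(iy)|^2dy,
\]
and the reproducing kernels give
\begin{equation}\label{point}
|f(w)|^2\leq\frac{|1+w|^2}{4\re w}\|f\|_\D^2,\qquad |f(w)|^2\leq\frac{\|f\|_\Cp^2}{4\pi\re w}.
\end{equation}
A subharmonic function that lies below a superharmonic function $u$ has a least harmonic majorant, and this majorant is at most $u$. A holomorphic $f$ belongs to $\cH$ if and only if $|f|^2$ has a harmonic majorant, and the least one is the Poisson integral of $|f(iy)|^2$. So if $|f|^2\leq u$ with $u$ superharmonic, Harnack's inequality and monotone convergence give
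\begin{equation}\label{major}
\|f\|_\D^2\leq C(w_0)\,u(w_0)\quad(w_0\in\Cp),\qquad \|f\|_\Cp^2\leq\pi\liminf_{x\to+\infty}xu(x).
\end{equation}
Finiteness of the last limit implies $f\in H^2(\Cp)$.

\subsection{Smooth self-maps of $\D$ and $\Cp$}
After a rotation, the distinguished boundary fixed point of $\phi$ is $1$. Then $\psi=\gamma\circ\phi\circ\gamma^{-1}$ has dilation $a=1/\phi'(1)$, and $C_\phi$ is unitarily equivalent to $C_\psi$ on $\cH$. Julia's lemma gives
\begin{equation}\label{julia}
\re\psi(w)\geq a\re w.
\end{equation}
If $a\geq1$, the spectral radius of $C_\psi$ on $\cH$ is $a^{1/2}$ \cite{Cowen}. We write $\psi_n$ for the $n$-th iterate of $\psi$. With $w=\gamma(z)$ we have
\[
\frac{\psi(w)+1}{w+1}=\frac{1-z}{1-\phi(z)},\qquad \psi'(w)=\phi'(z)\Big(\frac{1-z}{1-\phi(z)}\Big)^2.
\]
Hence $\psi$ is $C^{1+\epsilon}$ at $\infty$ if and only if
\begin{equation}\label{smooth}
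\psi(w)/w=a+O(|w|^{-\epsilon}),\qquad\psi'(w)=a+O(|w|^{-\epsilon})
\end{equation}
as $w\to\infty$ in $\Cp$. It is $C^1$ if and only if the same holds with errors $o(1)$. If $\psi$ is $C^2$ at $\infty$, then \eqref{smooth} holds for every $0<\epsilon<1$, and Taylor's formula gives $b\in\mathbb{C}$ with
\begin{equation}\label{C2}
\psi(w)=aw+b+o(1).
\end{equation}

\subsection{A criterion for universality}
Let $T$ be a bounded operator on a separable infinite dimensional Hilbert space $X$. An \emph{eigenfield} of $T$ is a holomorphic $X$-valued function $E$ with $TE(z)=zE(z)$. Put
\[
\cK(\lambda,r)=\{E(\lambda): E\text{ is an eigenfield on }|z-\lambda|<r\text{ with }\sup\|E(z)\|\leq1\}.
\]
The following lemma is a variation on known arguments. Its first half is the construction of Schroderus and Tylli \cite[Section 2]{ST}, and the series in its second half adapts that of Caradus \cite{Caradus}.

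\begin{lem}\label{criterion}
The operator $T-\lambda$ is universal if and only if $\cK(\lambda,r)$ fails to be relatively compact for some $r>0$. In that case $\lambda$ is an interior point of $\sigma_p(T)$.
\end{lem}
\begin{proof}
We may take $\lambda=0$. Let $B$ be the backward shift on $\ell^2(\mathbb{N},\ell^2)$. If $T$ is universal, then $TS=cSB$ with $c\neq0$ and $S$ bounded below. For $x$ in the unit ball of $\ell^2$, the eigenfields $S(x,(z/c)x,(z/c)^2x,\ldots)$ are uniformly bounded on $|z|<|c|/2$. Their values at $0$ do not form a relatively compact set.

Conversely, suppose that $\cK(0,r)$ is not relatively compact. The eigenfields $E(z)=\sum E_nz^n$ with $\|E\|^2:=\sum r^{2n}\|E_n\|^2<\infty$ form a separable Hilbert space, whose unit ball contains those bounded by $1$. The operators $\Gamma_nE=E_n$ satisfy
\[
\|\Gamma_n\|\leq r^{-n},\qquad T\Gamma_0=0,\qquad T\Gamma_{n+1}=\Gamma_n.
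\]
Since $\Gamma_0$ is not compact, it is bounded below on a closed infinite dimensional subspace $\mathcal{L}$. If $A$ is an operator on $\mathcal{L}$ of sufficiently small norm, then $S=\sum_{n\geq0}\Gamma_nA^n$ is a small perturbation of $\Gamma_0|_{\mathcal{L}}$, and so it is bounded below. As $TS=SA$, the restriction of $T$ to $S\mathcal{L}$ is similar to $A$. Thus $T$ is universal. Finally, an eigenfield that is non-zero at $0$ is non-zero near $0$.
\end{proof}

\subsection{Symbols without universal translates}
Part (1) below is classical. Spirals as in part (2) are familiar from Cowen \cite{Cowen} and, under stronger hypotheses on the symbol than ours, from Bourdon \cite{Bourdon}.

\begin{prop}\label{negative}
\begin{enumerate}
\item If $\phi$ fixes a point of $\D$, then $\sigma_p(C_\phi)$ is countable.
\item If \eqref{C2} holds with $a=1$, then every eigenvalue of $C_\psi$ on $\cH$, and hence on $H^2(\Cp)$, equals $e^{-\tau b}$ for some $\tau\geq0$.
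\item If \eqref{C2} holds with $0<a<1$, then every eigenvalue of $C_\psi$ on $H^2(\Cp)$ has modulus $a^{-1/2}$.
\end{enumerate}
In each case the point spectrum has empty interior and no translate is universal.
\end{prop}
\begin{proof}
(1) If an eigenfunction vanishes to order $n\geq0$ at the fixed point $\alpha$, its eigenvalue is $\phi'(\alpha)^n$.

(2) Let $0\neq f\in\cH$ satisfy $f\circ\psi=\lambda f$, and let $(z_j)$ be its zeros. The canonical factorization gives $\tau\geq0$ and a real measure $\mu$ such that
\[
g(w):=\frac{f'(w)}{f(w)}+\tau=\sum_j\frac{2\re z_j}{(w-z_j)(w+\bar z_j)}-\int_\R\frac{d\mu(y)}{(w-iy)^2},
\]
where $\sum\re z_j/(1+|z_j|^2)$ and $\int(1+y^2)^{-1}d|\mu|$ are finite. For $x\geq1$ let $D_x$ and $D_x'$ be the disks with center $x$ and radii $x/2$ and $x/4$. If $\re z\geq0$, then $|w+\bar z|\geq c(x+|z|)$ on $D_x$, and $x^{-2}\int_{D_x}|w-z|^{-1}dA(w)\leq C/(x+|z|)$. By dominated convergence,
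\[
\frac1{x^2}\int_{D_x}|g|\,dA\leq C\sum_j\frac{\re z_j}{(x+|z_j|)^2}+C\int_\R\frac{d|\mu|(y)}{(x+|y|)^2}\longrightarrow0\qquad(x\to\infty).
\]
Put $d(w)=\psi(w)-w$. By \eqref{C2} and Cauchy's estimate, $d\to b$ and $d'\to0$ uniformly on $D_x'$. So for large $x$ and $0\leq s\leq1$, the map $w\mapsto w+sd(w)$ sends $D_x'$ injectively into $D_x$ with Jacobian at least $1/4$. Therefore the mean over $D_x'$ of
\[
I(w)=\int_0^1|g(w+sd(w))|\,ds
\]
tends to $0$. Choose $w_x\in D_x'$ with $I(w_x)\to0$. Since $g$ has a pole at each zero of $f$, the finiteness of $I(w_x)$ shows that $f$ has no zero on the segment $[w_x,\psi(w_x)]$. Hence
\[
\lambda=\frac{f(\psi(w_x))}{f(w_x)}=\exp\Big(d(w_x)\int_0^1\big(g(w_x+sd(w_x))-\tau\big)ds\Big)\longrightarrow e^{-\tau b}.
\]

(3) Let $0\neq f\in H^2(\Cp)$ satisfy $f\circ\psi=\lambda f$. By Rouch\'e's theorem there is $M$ such that each $\zeta$ of large real part has a $\psi$-preimage within distance $M$ of $\zeta/a$. Start from a point $w_0$ of large real part with $f(w_0)\neq0$. We obtain $(w_n)$ with $\psi(w_{n+1})=w_n$ and $\re w_n\geq a^{-n}$. By \eqref{point}, $|f(w_0)|=|\lambda|^n|f(w_n)|\leq C|\lambda|^na^{n/2}$. So $|\lambda|\geq a^{-1/2}=\|C_\psi\|$.

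The last assertion follows from Lemma \ref{criterion}.
\end{proof}

\section{Eigenvalues and orbits of $C_\psi$}

In this section $\psi$ satisfies \eqref{smooth} with $a>1$ and $0<\epsilon<1$. We begin with Valiron's linearization \cite{Valiron}, which is elementary under this hypothesis.

\begin{lem}\label{valiron}
The limit $h=\lim a^{-n}\psi_n$ exists locally uniformly. It maps $\Cp$ into $\Cp$ and satisfies $h\circ\psi=ah$. Both $h(w)/w$ and $h'(w)$ equal $1+O(|w|^{-\epsilon})$ as $w\to\infty$.
\end{lem}
\begin{proof}
For large $|w|$ we have $|\psi_k(w)|\geq a^{k/2}|w|$ for all $k\geq0$. By \eqref{smooth}, the products
\[
\frac{\psi_n(w)}{a^nw}=\prod_{k<n}\frac{\psi(\psi_k(w))}{a\psi_k(w)},\qquad\frac{\psi_n'(w)}{a^n}=\prod_{k<n}\frac{\psi'(\psi_k(w))}{a}
\]
converge uniformly there, with limits $1+O(|w|^{-\epsilon})$. By \eqref{julia}, each compact set is carried into this region by some iterate. So $h$ exists on all of $\Cp$, and $\re h(w)\geq\re w$. The functional equation is immediate.
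\end{proof}

Define
\begin{equation}\label{rho}
\rho_\psi=\inf\{a^{-p/2}: p>0\text{ and }|h|^{-p}\text{ has a harmonic majorant on }\Cp\}.
\end{equation}
The condition on $p$ says that $1/(h\circ\gamma)\in H^p(\D)$. It holds for all $p<1$, since then $\cos(p\pi/2)|h|^{-p}\leq\re h^{-p}$. Therefore
\begin{equation}\label{rhobound}
0\leq\rho_\psi\leq a^{-1/2}.
\end{equation}
For the corresponding self-map $\phi$ of $\D$ we put $\rho_\phi=\rho_\psi$.

Fix $R$ with $\log_aR\in\Z+\frac12$, so large that for $w\in\Cp$ with $|w|\geq R$,
\begin{equation}\label{R}
|\psi(w)|\geq|w|,\quad|h(w)|\geq2,\quad a^{-1/4}\leq\Big|\frac{h(w)}w\Big|\leq a^{1/4},\quad|h'(w)-1|\leq\frac12.
\end{equation}
Let $W=\{w\in\Cp:|w|>R\}$, so that $\psi(W)\subset W$.

We first show that $\rho_\psi$ bounds all eigenvalues from below. Writing eigenfunctions as functions of $h$ is a technique of Cowen \cite{Cowen}. For related links between spectra and the Hardy class of a linearizing map, see \cite{BS,PC} for interior fixed points and \cite{Betsakos} for hyperbolic semigroups.

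\begin{lem}\label{inner}
Every eigenvalue $\lambda$ of $C_\psi$ on $\cH$ satisfies $|\lambda|\geq\rho_\psi$.
\end{lem}
\begin{proof}
Let $0\neq f\in\cH$ satisfy $f\circ\psi=\lambda f$. Since $C_\psi$ is injective and $\rho_\psi<1$, we may assume that $|\lambda|=a^{-p/2}$ with $p>0$.

The half-plane $\Pi=\{\re w>R\}$ is $\psi$-invariant, and $h$ is injective on it because $\re h'>0$ there. Since $a^{-n}h(a^n\zeta)\to\zeta$ locally uniformly, each compact subset of $\Cp$ lies in $a^{-n}h(\Pi)$ for large $n$. The expression
\[
F(\zeta)=\lambda^{-n}f\big((h|_\Pi)^{-1}(a^n\zeta)\big)
\]
is independent of $n$ for large $n$. It defines a non-constant holomorphic function on $\Cp$ with $F\circ h=f$ and $F(a\zeta)=\lambda F(\zeta)$. Thus $|\zeta|^{p+2}|F'(\zeta)|^2$ is invariant under $\zeta\mapsto a\zeta$. In particular, the set $Z$ of arguments of zeros of $F'$ can accumulate only at $\pm\pi/2$.

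Choose a smooth $\chi>0$ on $[-\pi/2,\pi/2]$ such that $\chi''+p^2\chi=0$ on a relatively open set $O\supset Z\cup\{\pm\pi/2\}$. For instance, take $\chi=\cos p(\theta-\theta_0)$ on short intervals at $\theta_0=\pm\pi/2$ and around the finitely many remaining $\theta_0\in Z$, and interpolate. By dilation invariance and compactness, $|\zeta|^{p+2}|F'(\zeta)|^2$ has a positive lower bound for $\arg\zeta\notin O$. So $u(\zeta)=|\zeta|^{-p}\chi(\arg\zeta)$ satisfies
\[
\Delta u=|\zeta|^{-p-2}(\chi''+p^2\chi)(\arg\zeta)\leq4C|F'|^2=C\Delta|F|^2
\]
on $\Cp$, for some $C>0$. Let $U$ be a harmonic majorant of $|f|^2$. Then $(u-C|F|^2)\circ h+CU$ is superharmonic and is at least $(\min\chi)|h|^{-p}$. Hence $|h|^{-p}$ has a harmonic majorant, and $\rho_\psi\leq a^{-p/2}=|\lambda|$.
\end{proof}

From now on $X$ denotes either $\cH$ or $H^2(\Cp)$, and $r_X$ denotes $a^{1/2}$ or $a^{-1/2}$ respectively. The next result is the core of the paper.

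\begin{prop}\label{orbits}
Let $r>\rho_\psi$. For each $\tau\in(0,1)$ there is a sequence $(f_n)_{n\in\Z}$ in $X\setminus\{0\}$ with $C_\psi f_n=f_{n+1}$ and
\[
\|f_n\|_X\leq Cr^n\|f_0\|_X,\qquad\|f_{-n}\|_X\leq Cr_X^{-n}\|f_0\|_X\qquad(n\geq0),
\]
where $C$ is independent of $n$ and $\tau$. Moreover $f_0/\|f_0\|_X\to0$ pointwise as $\tau\to0$.
\end{prop}
\begin{proof}
Put $\kappa=\epsilon/2$. Choose $p>0$ such that $a^{-p}<r^2$ and $|h|^{-p}$ has a harmonic majorant $v$. Then choose $\eta\in(0,1)$, and after it an integer $K\geq2$, such that
\begin{equation}\label{choices}
a^{\eta-(1-\eta)p}\leq r^2,\qquad a^{1-2\kappa\eta(K-1)}\leq r^2.
\end{equation}
The positive constants $c,C$ below may depend on these choices, but not on $n$ or $\tau$.

\smallskip
\emph{Step 1: the functions.} The map $J(\zeta)=\zeta+1/\zeta$ sends $\Cp$ into $\Cp$ and vanishes at $\pm i$. Set
\[
\delta_n=\inf_{w\in W}|J(a^{-n}h(w))|\qquad(n\in\Z).
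\]
For $n\leq0$, \eqref{R} gives $\delta_n\geq\frac32a^{-n}$, so $a^{\kappa n}\delta_n>1$. Testing with $w=1+ia^n$ and using Lemma \ref{valiron} gives $\delta_n=O(a^{-\epsilon n})$ as $n\to+\infty$. Hence there is a least integer $N$ with $a^{\kappa N}\delta_N<\tau$, and $N\geq1$. Put $t=\tau a^{-\kappa N}$. Then
\begin{equation}\label{stop}
\delta_N<t<\tau,\qquad\delta_{N-m}\geq ta^{\kappa m}\quad(m\geq1).
\end{equation}
Define
\[
g_n=\frac{t}{t+J(a^{n-N}h)},\qquad f_n=g_n^K\qquad(n\in\Z).
\]
Clearly $g_n\circ\psi=g_{n+1}$. Since $\re J>0$,
\begin{equation}\label{basic}
|f_n|^2\leq|g_n|^2\leq\re g_n\leq|g_n|\leq\min\Big\{1,\frac t{|J(a^{n-N}h)|}\Big\}.
\end{equation}
Together with \eqref{stop}, this yields
\begin{equation}\label{onW}
|g_m|\leq a^{-\kappa m}\quad\text{on }W\qquad(m\geq0).
\end{equation}
Suppose that $|w|\in\{R,aR\}$ and put $\zeta=a^{n-N}h(w)$. The choice of $R$ gives $|\log_a|\zeta||\geq1/4$. Hence $1/|J(\zeta)|=|\zeta|/|1+\zeta^2|\leq|\zeta|/(1-a^{-1/2})$, and so
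\begin{equation}\label{arc}
|g_n(w)|\leq Cta^{n-N}\qquad(|w|\in\{R,aR\},\ n\in\Z).
\end{equation}
Also $x|g_n(x)|\to ta^{N-n}$ as $x\to+\infty$. Applying \eqref{major} with $u=\re g_n$ and $w_0=aR$, we get
\begin{equation}\label{back}
\|f_n\|_\D^2\leq Cta^{n-N},\qquad\|f_n\|_\Cp^2\leq\|g_n\|_\Cp^2\leq\pi ta^{N-n}\qquad(n\in\Z).
\end{equation}

\smallskip
\emph{Step 2: a lower bound for $f_0$.} By \eqref{stop} there is $w_1\in W$ such that $\zeta_1=a^{-N}h(w_1)$ satisfies $|J(\zeta_1)|<t<1$. Then $1/2<|\zeta_1|<2$, so $|w_1|\leq Ca^N$. Let $w_2=w_1+ta^N/8$ and $\zeta_2=a^{-N}h(w_2)$. The segment $[w_1,w_2]$ lies in $W$, where $|h'|\leq3/2$. Hence $|\zeta_2-\zeta_1|\leq t/4$ and $|\zeta_1\zeta_2|\geq1/8$, which gives
\[
|J(\zeta_2)|\leq t+|\zeta_2-\zeta_1|\,\Big|1-\frac1{\zeta_1\zeta_2}\Big|\leq4t.
\]
So $|f_0(w_2)|\geq5^{-K}$. Since $\re w_2\geq ta^N/8$ and $|1+w_2|\leq Ca^N$, it follows from \eqref{point} that
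\begin{equation}\label{lower}
\|f_0\|_\D^2\geq cta^{-N},\qquad\|f_0\|_\Cp^2\geq cta^N.
\end{equation}
The bound for $f_{-n}$ follows from \eqref{back} and \eqref{lower}. For fixed $w$ we have $|J(a^{-N}h(w))|\geq a^N\re(1/h(w))$, so $|f_0(w)|\leq C_wta^{-N}$. Thus $|f_0(w)|/\|f_0\|_X=O(\sqrt\tau)$, which proves the last assertion.

\smallskip
\emph{Step 3: the forward orbit in $\cH$.} Given $n\geq0$, let $m=\lceil\eta n\rceil$ and $j=n-m\geq0$. The open set $\Omega=\psi_j^{-1}(W)$ contains $W$. Since $g_n=g_m\circ\psi_j$, the estimates \eqref{basic} and \eqref{onW} show that
\begin{equation}\label{inside}
|f_n|^2\leq a^{-2\kappa m(K-1)}\re g_n\quad\text{on }\Omega.
\end{equation}
On $\partial\Omega\cap\Cp$ we have $|\psi_j|=R$. There $\re g_n\leq Cta^{m-N}$ by \eqref{arc}. There also $|h|=a^{-j}|h\circ\psi_j|\leq Ca^{-j}$, and so $v\geq ca^{jp}$. For a suitable constant $C_1$, the harmonic function
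\[
u=a^{-2\kappa m(K-1)}\re g_n+C_1ta^{m-N-jp}\,v
\]
is therefore strictly larger than $\re g_n$ on $\partial\Omega\cap\Cp$.

Let $\tilde u=\min\{u,\re g_n\}$ on $\Omega$ and $\tilde u=\re g_n$ on $\Cp\setminus\Omega$. Near each point of $\partial\Omega\cap\Cp$ we have $\tilde u=\re g_n$, so $\tilde u$ is superharmonic on $\Cp$. It majorizes $|f_n|^2$ by \eqref{basic} and \eqref{inside}. As $aR\in\Omega$, we obtain from \eqref{major}, \eqref{arc} and \eqref{choices} that
\begin{equation}\label{forward}
\|f_n\|_\D^2\leq Cu(aR)\leq Cta^{-N}\big(a^{n-2\kappa m(K-1)}+a^{m-jp}\big)\leq Cr^{2n}ta^{-N}.
\end{equation}
By \eqref{lower} this is the required bound in $\cH$.

\smallskip
\emph{Step 4: the forward orbit in $H^2(\Cp)$.} Split the boundary integral at $|y|=R$. For $n\geq0$, the estimates \eqref{onW}, \eqref{back}, \eqref{forward} and \eqref{choices} give
\[
\|f_n\|_\Cp^2\leq a^{-2\kappa n(K-1)}\|g_n\|_\Cp^2+\pi(1+R^2)\|f_n\|_\D^2\leq Cr^{2n}ta^N.
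\]
Another use of \eqref{lower} completes the proof.
\end{proof}

\section{Universality on $H^2(\Cp)$ and $H^2(\D)$}

We now sum the orbits to obtain eigenfields. Bilateral sums of this kind are a standard source of eigenfunctions for hyperbolic automorphisms (see \cite{NRW,Shapiro}). The multipliers $M_\theta$ below are the ones Cowen \cite{Cowen} used to prove circular symmetry of the spectrum.

\begin{thm}\label{hyperbolic}
Let $\psi$ have dilation $a>1$ and be $C^{1+\epsilon}$ at $\infty$, and let $X$ be $\cH$ or $H^2(\Cp)$. Then, on $X$,
\[
\{\lambda:C_\psi-\lambda\text{ is universal}\}=\operatorname{int}\sigma_p(C_\psi)=\{\lambda:\rho_\psi<|\lambda|<r_X\}.
\]
\end{thm}
\begin{proof}
The first set lies in the second by Lemma \ref{criterion}. The spectral radius of $C_\psi$ is at most $r_X$, and $0$ is not an eigenvalue. So the second set lies in the third by Lemma \ref{inner}.

Now let $\rho_\psi<r<|\lambda|<r_X$, and take the orbits given by Proposition \ref{orbits}. The series
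\[
E_\tau(z)=\frac1{\|f_0\|_X}\sum_{n\in\Z}z^{-n}f_n
\]
define eigenfields on $r<|z|<r_X$, and they are bounded on compact sets uniformly in $\tau$. For real $\theta$, let $M_\theta$ be multiplication by $\exp(i\theta\log h/\log a)$. Since $|\arg h|<\pi/2$, these operators are uniformly bounded for $|\theta|\leq2\pi$, and $(\theta,f)\mapsto M_\theta f$ is continuous by dominated convergence. Also $C_\psi M_\theta=e^{i\theta}M_\theta C_\psi$. Hence the functions
\[
z\mapsto M_{-\theta}E_\tau(e^{i\theta}z)\qquad(0\leq\theta\leq2\pi,\ 0<\tau<1)
\]
are eigenfields that are uniformly bounded on a disk around $\lambda$.

Suppose that $C_\psi-\lambda$ is not universal. By Lemma \ref{criterion}, the values of these eigenfields at $\lambda$ lie in a compact set $Q$. Then all the vectors $E_\tau(e^{i\theta}\lambda)$ lie in the compact set $\bigcup_{0\leq\theta\leq2\pi}M_\theta Q$. Its closed convex hull is compact and contains
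\[
\frac1{2\pi}\int_0^{2\pi}E_\tau(e^{i\theta}\lambda)\,d\theta=\frac{f_0}{\|f_0\|_X}
\]
for every $\tau$. This is impossible, because these unit vectors tend to $0$ pointwise as $\tau\to0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
If $a>1$ in Theorem \ref{A}, or $\phi$ is hyperbolic in Theorem \ref{B}, apply Theorem \ref{hyperbolic} and \eqref{rhobound}. In all other cases, \eqref{C2} and Proposition \ref{negative} show that none of the three conditions holds for any $\lambda$.
\end{proof}

Translation does not affect invariant subspaces, so each of these hyperbolic symbols gives a reformulation of the ISP.

\begin{cor}
Let $\phi$ be a hyperbolic self-map of $\D$ that is $C^{1+\epsilon}$ at its Denjoy--Wolff point. The ISP has an affirmative answer if and only if $C_\phi$ has no infinite dimensional minimal invariant subspace in $H^2(\D)$.
\end{cor}

We next compute $\rho_\psi$ for rational maps. A \emph{boundary cycle} is a periodic orbit of $\psi$ contained in $i\R$, so the fixed point $\infty$ is excluded. If the cycle has length $m$ and contains $\xi$, its \emph{multiplier} is $\mu=\psi_m'(\xi)$.

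\begin{prop}\label{rational}
Let $\psi$ be a rational self-map of $\Cp$ with dilation $a>1$. If $\psi$ is inner, then $\rho_\psi=a^{-1/2}$. Otherwise $\psi$ has finitely many boundary cycles, and
\[
\rho_\psi=\max\mu^{-1/(2m)}<a^{-1/2},
\]
where the maximum is over these cycles and is $0$ if there are none.
\end{prop}
\begin{proof}
If $\psi$ is inner, then $-i\psi(iy)=ay+c-\sum_jm_j/(y-y_j)$ with $c,y_j\in\R$ and $m_j>0$. By Boole's classical identity, this map pushes Lebesgue measure forward to $a^{-1}$ times itself. So $a^{1/2}C_\psi$ is an isometry of $H^2(\Cp)$, and its eigenvalues lie on $\T$. Theorem \ref{hyperbolic} and \eqref{rhobound} give $\rho_\psi=a^{-1/2}$.

Suppose that $\psi$ is not inner. Then $\re\psi(iy)$ is a non-zero rational function of $y$, so all but finitely many points of $i\R$ are mapped into $\Cp$. The set $Y$ of points whose whole forward orbit lies in $i\R$ is therefore finite, and each of its points lands on a boundary cycle. By the Julia--Carath\'eodory theorem, $\psi'>0$ on $Y$. Every other point of $\overline{\Cp}\cup\{\infty\}$ has an iterate in $\Cp\cup\{\infty\}$. Near such a point $1/h=a^n/(h\circ\psi_n)$ is bounded.

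Let $\xi$ lie on a boundary cycle of length $m$ and multiplier $\mu$. We check that $\mu>a^m$, an inequality of Cowen--Pommerenke type \cite{CP}. By Julia's lemma at $\xi$, the function
\[
q(w)=\frac1{\psi_m(w)-\xi}-\frac1{\mu(w-\xi)}
\]
has non-negative real part. It vanishes at $\infty$. It is not identically zero, because $\psi_m$ is not inner. So $1/q$ is a rational self-map of $\Cp$ fixing $\infty$, and hence $a^{-m}-\mu^{-1}=\lim_{w\to\infty}wq(w)>0$.

Let $k$ be a local Koenigs coordinate at the repelling point $\xi$, so that $k\circ\psi_m=\mu k$ and $|k(w)|\asymp|w-\xi|$. For small $\delta$, the map $\psi$ sends $A=\{w\in\Cp:\delta\leq|k(w)|\leq\mu\delta\}$ into a compact subset of $\Cp$. Thus $|h|\asymp1$ on $A$. A point $w\in\Cp$ near $\xi$ reaches $A$ after $n$ applications of $\psi_m$, where $\mu^{-n}\asymp|w-\xi|$. Therefore
\[
|h(w)|\asymp a^{-mn}\asymp|w-\xi|^{s},\qquad s=\frac{m\log a}{\log\mu}.
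\]
Since $\psi'\neq0$ on $Y$, the same estimate holds at each point of $Y$ that lands on this cycle. Now $|w-\xi|^{-ps}$ has a harmonic majorant on $\Cp$ exactly when $ps<1$. So $|h|^{-p}$ has one exactly when $a^{-p/2}>\mu^{-1/(2m)}$ for every boundary cycle.
\end{proof}

A rational symbol is $C^2$ at the relevant fixed point, so Corollary \ref{C} follows from Theorems \ref{A} and \ref{B} and Proposition \ref{rational}.

\smallskip
\emph{Example.} The polynomial $(z^2+2)/3$ and the Blaschke product $(2z^2+1)/(z^2+2)$ both fix $1$ with derivative $2/3$. The polynomial has no other cycle on $\T$, so its universal translates are given by $0<|\lambda|<\sqrt{3/2}$. For the Blaschke product they are given by $\sqrt{2/3}<|\lambda|<\sqrt{3/2}$.

\section{Sharpness of the smoothness hypotheses}

In this final section we prove Theorem \ref{Dthm}, again working on $\Cp$. The first example is conjugate to a translation of a sector. Eigenvalues of such maps are described in \cite{Cowen,GG}. What matters for us is that one side of the sector is parallel to the translation.

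\begin{proof}[Proof of Theorem \ref{Dthm}\,\emph{(a)}]
The function $G(w)=(iw)^\epsilon$ maps $\Cp$ conformally onto the sector $0<\arg u<\epsilon\pi$, which is invariant under $u\mapsto u+1$. Let $\psi=G^{-1}\circ(G+1)$. For large $|w|$,
\[
\psi(w)/w=(1+(iw)^{-\epsilon})^{1/\epsilon},\qquad\psi'(w)=(\psi(w)/w)^{1-\epsilon}.
\]
So \eqref{smooth} holds with $a=1$, and $\psi$ is parabolic.

Let $0<|\lambda|<1$ and fix a branch of the logarithm on a small disk around $\lambda$. Put
\[
E_k(z)=\exp\big((\log z+2\pi ik)G\big)\qquad(k\in\mathbb{N}).
\]
Then $E_k(z)\circ\psi=zE_k(z)$. Since $\epsilon<1$, there are $c,C>0$ with $\re G+C\im G\geq c|G|$. As $\im G>0$, it follows that $|E_k(z)(w)|\leq e^{-c'|w|^\epsilon}$ for all large $k$, with $c'>0$ independent of $k$ and $z$. So these $E_k$ are uniformly bounded eigenfields in both $\cH$ and $H^2(\Cp)$.

The functions $E_k(\lambda)$ tend to $0$ pointwise on $\Cp$. Their norms are bounded below, because on the negative imaginary axis $G$ is real and $|E_k(\lambda)|$ does not depend on $k$. Hence $(E_k(\lambda))$ has no convergent subsequence, and Lemma \ref{criterion} applies in both spaces.
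\end{proof}

The second example is conjugate to a translation of a domain that approaches the sides of a strip very slowly.

\begin{proof}[Proof of Theorem \ref{Dthm}\,\emph{(b)}]
\emph{Step 1: the symbol.} For $w\in\Cp$ write $L=\log(w+e^2)=\xi+i\theta$, so that $\xi>2$ and $|\theta|<\pi/2$. Let $G=L-\log L$. Then $G'=e^{-L}(L-1)/L$, and
\[
\arg G'=-\theta+\arctan\frac\theta{\xi-1}-\arctan\frac\theta\xi
\]
lies between $0$ and $-\theta$. So $\re G'>0$, and $G$ is univalent. The vector field $1/G'$ has positive real part and modulus at most $2|w+e^2|$. Its flow $(\Psi_t)_{t\geq0}$ therefore consists of holomorphic self-maps of $\Cp$ with
\begin{equation}\label{flow}
G\circ\Psi_t=G+t,\qquad\re\Psi_t(w)\geq\re w,\qquad|L(\Psi_t(w))-L(w)|\leq2t.
\end{equation}
Put $\psi=\Psi_{2\pi}$. Along the flow $dL/dt=L/(L-1)$, which tends to $1$ uniformly for $0\leq t\leq2\pi$ as $w\to\infty$. Hence $\psi(w)/w$ and $\psi'(w)=G'(w)/G'(\psi(w))$ both tend to $a=e^{2\pi}$. Thus $\psi$ is hyperbolic and $C^1$ at $\infty$. We also have
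\begin{equation}\label{G}
\begin{gathered}
\re G=\xi+O(\log\xi),\\
|\im G|=|\theta|-\arctan\frac{|\theta|}\xi\leq\frac\pi2-\arctan\frac\pi{2\xi},
\end{gathered}
\end{equation}
and $\im G$ has the sign of $\theta$.

The operator $C_\psi$ is injective and has spectral radius $e^\pi$ on $\cH$. By Lemma \ref{criterion} we need only consider $\lambda=e^{2\pi s}$ with $\beta=\beta(s):=1-2\re s>0$.

\smallskip
\emph{Step 2: the basic eigenfunctions.} For $k\in\Z$ let $e_{s,k}=e^{(s+ik)G}$. Fix $s$ and $\eta\in(0,1)$. By \eqref{G},
\[
\log|e_{s,k}|^2\leq\Big(1-\beta+\frac{\eta\beta}2\Big)\xi+\pi|k|-2|k|\arctan\frac\pi{2\xi}+C.
\]
For $\xi$ beyond some $\xi_\eta$ we have $2\arctan\frac{\pi}{2\xi}\geq(1-\eta)\pi/\xi$. Since $\beta\xi+\pi|k|/\xi\geq2\sqrt{\pi\beta|k|}$, this gives
\[
\log|e_{s,k}|^2\leq\Big(1-\frac{\eta\beta}2\Big)\xi+\pi|k|-2(1-\eta)\sqrt{\pi\beta|k|}+C.
\]
For $\xi\leq\xi_\eta$ the same holds with a larger $C$, since the arctangent is then bounded below. The function $|w+e^2|^{1-\eta\beta/2}$ has a harmonic majorant. So $e_{s,k}\in\cH$ and
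\begin{equation}\label{norm}
\log\|e_{s,k}\|_\D\leq\frac{\pi|k|}2-(1-\eta)\sqrt{\pi\beta(s)|k|}+C(s,\eta).
\end{equation}
The $e_{s,k}$ are linearly independent, so $e^{2\pi s}$ is an eigenvalue of infinite multiplicity.

\smallskip
\emph{Step 3: Fourier coefficients.} Let $f\circ\psi=e^{2\pi s}f$ with $\|f\|_\D\leq1$. The domain $G(\Cp)$ lies in the strip $|\im u|<\pi/2$, meets each horizontal line of the strip, and is invariant under translations to the right. So $e^{-su}f(G^{-1}(u))$ extends to a $2\pi$-periodic holomorphic function on the strip. Its Fourier series gives $f=\sum_kc_ke_{s,k}$ pointwise, where for every $w\in\Cp$
\begin{equation}\label{coef}
c_k=\frac1{2\pi}\int_0^{2\pi}f(\Psi_t(w))\,e^{-(s+ik)(G(w)+t)}\,dt.
\end{equation}
For large $|k|$, choose the point $w$ with
\[
\xi=\sqrt{\pi|k|/\beta},\qquad\theta=-\operatorname{sgn}(k)\big(\pi/2-\xi^{-2}\big).
\]
Then $\re w\geq e^\xi/(2\xi^2)$. So \eqref{point} and \eqref{flow} give $|f(\Psi_t(w))|\leq C\xi e^{\xi/2}$ for $0\leq t\leq2\pi$. By \eqref{G}, $k\im G(w)\leq-|k|\big(\frac\pi2-\frac{\pi}{2\xi}-\xi^{-2}\big)$. Since $\frac{\beta\xi}2+\frac{\pi|k|}{2\xi}=\sqrt{\pi\beta|k|}$, we conclude that
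\begin{equation}\label{coefbound}
\log|c_k|\leq-\frac{\pi|k|}2+\sqrt{\pi\beta(s)|k|}+C\log(2+|k|).
\end{equation}
Taking $w=1$ in \eqref{coef} covers the finitely many remaining $k$. The constant is independent of $f$ and $k$, and is uniform for $s$ in compact subsets of $\{\re s<1/2\}$.

\smallskip
\emph{Step 4: compactness.} Fix $\lambda=e^{2\pi s_0}$ with $\re s_0<1/2$, and fix $r>0$. Choose a closed disk $V\subset\{\re s<1/2\}$, centered at $s_0$, on which $|e^{2\pi s}-\lambda|<r$. Let $E$ be any eigenfield on $|z-\lambda|<r$ that is bounded by $1$. By \eqref{coef}, the coefficients $c_k(s)$ of $E(e^{2\pi s})$ are holomorphic near $V$.

By strict concavity of the square root, the mean of $\sqrt{\beta(s)}$ over $\partial V$ equals $(1-2\eta)\sqrt{\beta(s_0)}$ for some $\eta\in(0,1/2)$. Since $\log|c_k|$ is subharmonic, averaging \eqref{coefbound} over $\partial V$ gives
\[
\log|c_k(s_0)|\leq-\frac{\pi|k|}2+(1-2\eta)\sqrt{\pi\beta(s_0)|k|}+C\log(2+|k|).
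\]
Combining this with \eqref{norm} for the same $\eta$, we obtain
\[
\|c_k(s_0)e_{s_0,k}\|_\D\leq C(2+|k|)^C\exp\big(-\eta\sqrt{\pi\beta(s_0)|k|}\big),
\]
where $C$ and $\eta$ do not depend on $E$. So the series $E(\lambda)=\sum_kc_k(s_0)e_{s_0,k}$ converges in norm, uniformly in $E$, and $\cK(\lambda,r)$ is totally bounded. As $r$ was arbitrary, Lemma \ref{criterion} shows that $C_\psi-\lambda$ is not universal.
\end{proof}

\end{document}
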